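\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GDoF}{\mathsf{GDoF}}
\newcommand{\GNDT}{\mathsf{GNDT}}

\begin{document}
\title{A Short Proof of the Order-Optimal GDoF of the Symmetric Cache-Aided MISO Broadcast Channel with Partial CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piovano, Joudeh and Clerckx determined the generalized degrees of freedom (GDoF) of the symmetric cache-aided MISO broadcast channel with partial CSIT to within a factor of $12$, under both centralized and decentralized placement.
We give a short, self-contained proof of both results, which also lowers the factor to $4$.
The converse works directly with the complex Gaussian channel.
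It compares the output entropy of every receiver with a single function of the input distribution, using Jensen's inequality in one direction and Gibbs' inequality in the other, and then applies a telescoping sum to one demand vector.
No deterministic model, aligned image sets bound or result on shared-link caching is invoked.
One elementary comparison then gives order-optimality for all parameters and both types of placement.
\end{abstract}

\section{Introduction}
Caches at the receivers of a broadcast network reduce its load in two ways.
Each user already holds part of the file it requests, and what it holds of the other files allows one coded transmission to serve several users.
Maddah-Ali and Niesen quantified both gains for a noiseless shared link, first under centralized placement \cite{MN14} and then under decentralized placement \cite{MN15}.
In each case, they showed that their scheme is optimal to within a factor of $12$.

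\subsection{Cache-Aided Networks}
Sharper converses have since been found for the shared link.
The factor was reduced to $4.7$ in \cite{WLG16}, to $4$ in \cite{GR17} and to $2.00884$ in \cite{YMA19}, and the last of these arguments was carried over to the single-antenna Gaussian broadcast channel (BC) in \cite{JLEC20}.
All these networks are degraded, so the signals seen by different users are easy to compare.
With several transmit antennas and partial channel state information at the transmitter (CSIT), this comparison becomes the main difficulty.
Even without caches, the conjecture in \cite{LSW05} that finite precision CSIT leaves only one degree of freedom stood for nearly a decade, until Davoodi and Jafar proved it by their aligned image sets (AIS) method \cite{DJ16}.

\subsection{The Cache-Aided MISO Broadcast Channel}
Schemes that combine coded multicasting with spatial multiplexing over the multiple-input single-output (MISO) BC were proposed in \cite{ZEE15,LZE17}.
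Piovano, Joudeh and Clerckx \cite{PJC19} extended them to the symmetric generalized degrees of freedom (GDoF) model with partial CSIT, and proved that they are optimal to within a factor of $12$.

The converse in \cite{PJC19} has three layers.
First, several rounds of demands are bundled together and the caches are replaced by parallel side links.
Second, the resulting channel is converted into a deterministic one, to which the AIS bound of \cite{DJ16,DYJ18} is applied.
Third, the outer bound is compared with the achievable performance in four parameter regimes, once for each type of placement, using numerical estimates from \cite{MN14,MN15}.
We know of no shorter proof, and later converses under partial CSIT, such as \cite{JC19}, still rely on the AIS method.

\subsection{Main Contributions and Organization}
We prove the two main theorems of \cite{PJC19} with $4$ in place of $12$. Each of the three layers is replaced by a simpler argument.
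\begin{enumerate}
\item One demand vector suffices. It consists of the files about which the caches reveal least, and the caches enter only as conditioning variables.
\item The AIS bound is replaced by a two-sided estimate of the differential entropy at a \emph{single} receiver (Lemma~\ref{lem:entropy}). We prove it in full in Appendix~\ref{app:entropy}, for the complex Gaussian channel and an average power constraint.
\item One comparison (Lemma~\ref{lem:gap}), with no division into regimes, covers both types of placement.
\end{enumerate}
The achievable scheme is that of \cite{PJC19}. We include its proof for completeness, in a form that treats both placements at once.
Only textbook inequalities and laws of large numbers are used without proof.

Section~\ref{sec:setting} describes the model and Section~\ref{sec:results} states the results.
Section~\ref{sec:outer} derives the outer bound and discusses the origins of the argument.
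Sections~\ref{sec:cen} and~\ref{sec:dec} treat centralized and decentralized placement, and Section~\ref{sec:concl} concludes.

\section{Problem Setting}\label{sec:setting}
We use the model of \cite{PJC19}.
A transmitter with $K$ antennas serves $K$ single-antenna users, indexed by $[K]\triangleq\{1,\dots,K\}$.
It holds $N\ge K$ independent files $W_1,\dots,W_N$, each uniform on $F$ bits.
In the \emph{placement phase}, user $i$ stores an arbitrary function $U_i$ of the files, of at most $MF$ bits.
In the \emph{delivery phase}, user $i$ requests the file $W_{d_i}$.
The normalized cache size is $\mu\triangleq M/N$.
Nothing needs to be sent when $\mu=1$, so we take $\mu\in[0,1)$.
Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Physical Channel}
In channel use $t$, user $i$ receives
\begin{equation}\label{eq:channel}
Y_i(t)=\sqrt{P}\,G_{ii}(t)X_i(t)+\sum_{j\ne i}\sqrt{P^{\alpha}}\,G_{ij}(t)X_j(t)+Z_i(t),
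\end{equation}
where $\E|X_j(t)|^2\le1$ and the noise samples $Z_i(t)$ are i.i.d.\ $\mathcal{N}_{\mathbb C}(0,1)$.
Each fading coefficient is the sum of an estimate and an error:
\begin{equation}
G_{ij}(t)=\hat G_{ij}(t)+\sqrt{P^{-\beta}}\,\tilde G_{ij}(t).
\end{equation}
Here $0\le\beta\le\alpha\le1$, and we write
\begin{equation}
\delta\triangleq\alpha-\beta .
\end{equation}
The files, the fading and the noise are mutually independent.
The non-degeneracy conditions, which \cite{PJC19} adopts from \cite{DYJ18}, are as follows. The constants $\Delta\ge1$ and $f$ do not depend on $P$ or $t$.
\begin{itemize}
\item \emph{Bounded magnitudes:} $|G_{ij}(t)|\ge1/\Delta$, and $|G_{ij}(t)|$, $|\hat G_{ij}(t)|$, $|\tilde G_{ij}(t)|$ are at most $\Delta$.
\item \emph{Bounded densities:} given any finite collection of the others, each of the variables $\hat G_{ij}(t)$, $\tilde G_{ij}(t)$ has a density on $\mathbb C$ bounded by $f$.
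\end{itemize}
The estimates are system parameters known to all nodes.
Unless stated otherwise, we condition on them, and our bounds hold for almost every realization of them.
The collection $\mathcal G$ of actual coefficients is known only to the receivers.

\subsection{Performance Measures}
A code of length $T$ maps the files and the demands to an input $X=(X(1),\dots,X(T))$, with $X(t)\in\mathbb C^K$.
User $i$ estimates $W_{d_i}$ from $Y_i=(Y_i(1),\dots,Y_i(T))$, $U_i$, $\mathcal G$ and the demands.
The error probability is the maximum over users, demands and channel realizations compatible with the estimates.
The capacity $C(P)$ is the supremum of the rates $R=KF/T$ at which this probability can be driven to zero as $T\to\infty$.
The GDoF and the generalized normalized delivery time (GNDT) are
\begin{equation}
\GDoF\triangleq\lim_{P\to\infty}\frac{C(P)}{\log P},\qquad \GNDT\triangleq\frac{K}{\GDoF}.
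\end{equation}
We do not need the limit to exist, since our lower bounds on it hold for the $\liminf$ and our upper bounds for the $\limsup$.

\subsection{Centralized Placement vs.\ Decentralized Placement}
A centralized placement designs the $K$ caches jointly.
In a decentralized placement, the users draw their caching functions independently from one distribution that does not depend on $K$.
The outcomes are known during delivery, and the error probability is averaged over them.

\section{Main Results and Insights}\label{sec:results}
Both achievable delivery times are averages of the same $K+1$ numbers.
For a probability vector $p=(p_0,\dots,p_K)$, define
\begin{equation}\label{eq:tau}
\tau(p)\triangleq\sum_{m=0}^{K}p_m\tau_m,\qquad\text{where}\quad
\tau_m\triangleq\frac{K-m}{K(1-\delta)+(1+m)\delta}.
\end{equation}

\subsection{Centralized Placement}
Let
\begin{equation}\label{eq:TC}
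\GNDT_{\mathrm C}\triangleq\min\Big\{\tau(p):\ \sum_{m=0}^K mp_m=K\mu\Big\},\qquad
\GDoF_{\mathrm C}\triangleq\frac{K}{\GNDT_{\mathrm C}}.
\end{equation}
As a function of $\mu$, $\GNDT_{\mathrm C}$ is the lower convex envelope of the points $(m/K,\tau_m)$.
Since $\tau_m$ is convex in $m$, it equals
\[
\frac{K(1-\mu)}{K(1-\delta)+(1+K\mu)\delta}
\]
whenever $K\mu$ is an integer. It is therefore the function in \cite[Th.~1]{PJC19}.

\begin{theorem}\label{th:cen}
For the network of Section~\ref{sec:setting}, centralized placement achieves $\GDoF_{\mathrm C}$, and
\begin{equation}
\GDoF_{\mathrm C}\le\GDoF\le4\,\GDoF_{\mathrm C}.
\end{equation}
\end{theorem}

\subsection{Decentralized Placement}
Let $b$ be the binomial distribution $b_m\triangleq\binom Km\mu^m(1-\mu)^{K-m}$, and let
\begin{equation}\label{eq:TD}
\GNDT_{\mathrm D}\triangleq\tau(b)=K\sum_{m=0}^{K-1}\frac{\binom{K-1}{m}\mu^m(1-\mu)^{K-m}}{K(1-\delta)+(1+m)\delta},\qquad
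\GDoF_{\mathrm D}\triangleq\frac{K}{\GNDT_{\mathrm D}}.
\end{equation}
This is the function in \cite[Th.~2]{PJC19}.

\begin{theorem}\label{th:dec}
For the network of Section~\ref{sec:setting}, decentralized placement achieves $\GDoF_{\mathrm D}$, and
\begin{equation}
\GDoF_{\mathrm D}\le\GDoF\le4\,\GDoF_{\mathrm D}.
\end{equation}
\end{theorem}

The distribution $b$ has mean $K\mu$, so it is feasible in \eqref{eq:TC}. Hence
\begin{equation}\label{eq:CleD}
\GNDT_{\mathrm C}\le\GNDT_{\mathrm D},
\end{equation}
and the single inequality $\GNDT_{\mathrm D}\le4\,\GNDT$ gives the converse of both theorems.

\section{Outer Bound}\label{sec:outer}
\begin{theorem}\label{th:outer}
For the network of Section~\ref{sec:setting} and every $s\in[K]$,
\begin{equation}\label{eq:outer}
\GNDT\ge\frac{s(1-s\mu)}{\delta+s(1-\delta)}.
\end{equation}
\end{theorem}
The numerator measures how much information $s$ users may lack despite their caches, and the denominator measures how fast the channel can supply it.
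We obtain them in that order.
Fix $s$ and a code with error probability $\epsilon$.

\subsection{Choice of Demands}
Let $U\triangleq(U_1,\dots,U_s)$ and $e_l\triangleq H(W_l\mid U,W_1,\dots,W_{l-1})$ for $l\in[N]$. By the chain rule,
\[
\sum_{l=1}^N e_l=H(W_1,\dots,W_N\mid U)\ge NF-sMF=N(1-s\mu)F .
\]
Let users $1,\dots,s$ request the files $d_1<\dots<d_s$ with the $s$ largest values of $e_l$, and fix the other demands arbitrarily.
Put $V_k\triangleq(U,W_{d_1},\dots,W_{d_k})$, with $V_0=U$.
Removing conditioning cannot decrease entropy, so
\begin{equation}\label{eq:demand}
\sum_{k=1}^s H(W_{d_k}\mid V_{k-1})\ge\sum_{k=1}^s e_{d_k}\ge s(1-s\mu)F .
\end{equation}

\subsection{Output Entropies and Delivery Time Lower Bound}
Let $(X,V)$ take finitely many values and be independent of the fading and the noise, with $\E\|X\|^2\le KT$.
Let $X'$ be a copy of $X$ that, given $V$, is independent of everything else.
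We write $\E'$ for the average over $X'$ alone, and $D(t)\triangleq X(t)-X'(t)$. Define
\begin{equation}\label{eq:Phi}
Q\triangleq\E'\prod_{t=1}^T\frac{1}{1+P^{\delta}\|D(t)\|^2},\qquad \Phi(V)\triangleq-\E\log Q .
\end{equation}
The random variable $Q$ is a function of $(X,V)$.
It is a smoothed probability that $X'$ agrees with $X$ at resolution $P^{-\delta/2}$.
The number $\Phi(V)$ does not involve any particular receiver, and yet it controls the output entropy of each.

\begin{lemma}\label{lem:entropy}
There is a constant $c$, depending only on $K$, $\Delta$ and $f$, such that for all $P\ge4$, all $T$, all $(X,V)$ as above and every user $i$,
\begin{gather}
0\le\Phi(V)\le T(\delta\log P+c),\label{eq:range}\\
-cT\le h(Y_i\mid V,\mathcal G)-\Phi(V)\le T\big((1-\delta)\log P+\log\log P+c\big).\label{eq:sandwich}
\end{gather}
\end{lemma}
The proof is given in Appendix~\ref{app:entropy}.
We apply the lemma to the input $X$ for the demands chosen above, with $V=V_0,\dots,V_s$.
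User $k$ decodes $W_{d_k}$ from $(Y_k,U_k,\mathcal G)$, the variable $V_{k-1}$ contains $U_k$, and $\mathcal G$ is independent of the files.
Fano's inequality and \eqref{eq:sandwich} therefore give
\begin{align*}
H(W_{d_k}\mid V_{k-1})-1-\epsilon F
&\le I(W_{d_k};Y_k\mid V_{k-1},\mathcal G)\\
&=h(Y_k\mid V_{k-1},\mathcal G)-h(Y_k\mid V_k,\mathcal G)\\
&\le\Phi(V_{k-1})-\Phi(V_k)+T\big((1-\delta)\log P+\log\log P+2c\big).
\end{align*}
On summing over $k\in[s]$, the $\Phi$ terms telescope to $\Phi(V_0)-\Phi(V_s)$, which is at most $T(\delta\log P+c)$ by \eqref{eq:range}.
Together with \eqref{eq:demand}, this yields
\begin{equation}
s(1-s\mu)F-s(1+\epsilon F)\le T\Big(\big(\delta+s(1-\delta)\big)\log P+s\log\log P+(2s+1)c\Big).
\end{equation}
Divide by $T\log P$ and substitute $F/T=R/K$.
Letting $T\to\infty$ with $\epsilon\to0$, and then $P\to\infty$, proves Theorem~\ref{th:outer}.

\begin{remark}
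The proof needs the error probability to be small only on average over the channel.
It also covers random placement: include the drawn caching functions in $U$, and note that they are independent of the files.
\end{remark}

\subsection{Insights and Relation to Prior Works}
The outer bound in \cite[Th.~3]{PJC19} has $M/\lfloor N/s\rfloor$ in place of $s\mu$, so it follows from \eqref{eq:outer}.
Our bound is tight for $\delta=0$ (take $s=1$) and for $\mu=0$ (take $s=K$).
The latter case recovers the sum-GDoF $\delta+K(1-\delta)$ found in \cite{DYJ18}.
The step \eqref{eq:demand} is a form of Han's inequality, and the same chain-rule increments are used for the shared link in \cite{WLG16}.

Lemma~\ref{lem:entropy} owes its mechanism to Davoodi and Jafar \cite{DJ16}.
They observed that two inputs collide at a receiver with a probability that decays with their distance, and that summing these probabilities loses only a logarithmic factor.
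They then count colliding codewords, which requires a discrete noiseless channel, a treatment of the power constraint for that channel, and a reduction to the case where the input is a function of one receiver's output.
Here the collision probability is used as the kernel in \eqref{eq:Phi}.
Nothing has to be counted, and those three reductions disappear.

Averaging a pairwise kernel over a random projection is also the idea behind Kaufman's proof of Marstrand's projection theorem \cite{Kau68}, and behind its analogue for information dimension \cite{HK97}.
Bounding the entropy of a Gaussian mixture by Jensen's inequality is standard, see e.g.\ \cite{HBDH08}.
The contribution here is to combine these ideas into \eqref{eq:sandwich}.

\section{Centralized Placement}\label{sec:cen}
This section proves Theorem~\ref{th:cen}.

\subsection{Achievability Scheme}
As in \cite{PJC19}, the placement and XOR messages of \cite{MN14} are combined with common and private signalling \cite{YKGY13,DYJ18}.
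The physical layer is summarized by the next lemma, whose proof is in Appendix~\ref{app:phy}.

\begin{lemma}\label{lem:phy}
Fix $\eta\in(0,1)$ and let $P$ be sufficiently large.
In $T$ uses of the channel \eqref{eq:channel}, one can send $\lfloor(1-\eta)T\delta\log P\rfloor$ common bits to all users, together with $\lfloor(1-\eta)T(1-\delta)\log P\rfloor$ private bits to each user.
The error probability vanishes as $T\to\infty$, uniformly over messages and channel realizations.
\end{lemma}

\subsubsection{Placement phase}
We say that a placement has \emph{profile} $p$ if each file $W_l$ is partitioned into subfiles $W_{l,\mathcal T}$, $\mathcal T\subseteq[K]$, where $W_{l,\mathcal T}$ is stored by the users in $\mathcal T$ and has length $p_mF/\binom Km+o(F)$, with $m=|\mathcal T|$.
Central coordination can realize any profile that is feasible in \eqref{eq:TC}, because each user then stores a fraction $\sum_m p_m m/K=\mu$ of every file.
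The lengths are rounded down, and the leftover bits are assigned to $W_{l,\emptyset}$.

\subsubsection{Delivery phase}
Pad all subfiles with $|\mathcal T|=m$ to the same length, which costs $o(F)$ bits.
Split each into a common part $W^{(\mathrm c)}_{l,\mathcal T}$ and a private part $W^{(\mathrm p)}_{l,\mathcal T}$, the common part being the fraction
\[
q_m\triangleq\frac{(1+m)\delta}{K(1-\delta)+(1+m)\delta}.
\]
The common message consists of $\bigoplus_{i\in\mathcal S}W^{(\mathrm c)}_{d_i,\mathcal S\setminus\{i\}}$ for all nonempty $\mathcal S\subseteq[K]$.
The private message of user $i$ consists of $W^{(\mathrm p)}_{d_i,\mathcal T}$ for all $\mathcal T\not\ni i$.
A user $i\in\mathcal S$ has cached every term of the XOR for $\mathcal S$ except its own.
Thus the two messages supply everything that the user lacks.

\subsubsection{Achievable delivery time}
Up to $o(F)$ bits, the common message and each private message have respective lengths
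\begin{equation}
\sum_{m=0}^{K-1}\binom{K}{m+1}\frac{q_mp_mF}{\binom Km}=\delta\,\tau(p)F,\qquad
\sum_{m=0}^{K-1}\binom{K-1}{m}\frac{(1-q_m)p_mF}{\binom Km}=(1-\delta)\,\tau(p)F .
\end{equation}
The first is empty if $\delta=0$, and the second is empty if $\delta=1$.
By Lemma~\ref{lem:phy}, they can all be sent in $T=(\tau(p)F+o(F))/((1-\eta)\log P)$ channel uses.
Since $\eta$ is arbitrary, \emph{any placement with profile $p$ achieves a GDoF of $K/\tau(p)$}.
The minimizing profile in \eqref{eq:TC} achieves $\GDoF_{\mathrm C}$.

\subsection{Converse}
The following inequality is proved in Appendix~\ref{app:gap}.
\begin{lemma}\label{lem:gap}
There is an $s\in[K]$ for which
\begin{equation}
\GNDT_{\mathrm D}\le4\cdot\frac{s(1-s\mu)}{\delta+s(1-\delta)}.
\end{equation}
\end{lemma}
Combining \eqref{eq:CleD}, Lemma~\ref{lem:gap} and Theorem~\ref{th:outer} gives
\begin{equation}\label{eq:chain}
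\GNDT_{\mathrm C}\le\GNDT_{\mathrm D}\le4\,\GNDT ,
\end{equation}
which completes the proof of Theorem~\ref{th:cen}.
Passing through the decentralized delivery time in this way is also how \cite{YMA19} treats the shared link.

\section{Decentralized Placement}\label{sec:dec}
This section proves Theorem~\ref{th:dec}.

\subsection{Achievability Scheme}
Following \cite{MN15}, each user stores $\lfloor\mu F\rfloor$ bits of each file, at positions chosen uniformly and independently of the other users.
Let $W_{l,\mathcal T}$ consist of the bits of $W_l$ that are stored by exactly the users in $\mathcal T$, and let $m=|\mathcal T|$.
A given bit belongs to $W_{l,\mathcal T}$ with probability $\mu^m(1-\mu)^{K-m}+O(1/F)$, and the indicators of these events for two distinct bits have covariance $O(1/F)$.
By Chebyshev's inequality, the placement has profile $b$ with probability tending to one.
The delivery phase of Section~\ref{sec:cen} therefore achieves $K/\tau(b)=\GDoF_{\mathrm D}$.

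\subsection{Converse}
The second inequality in \eqref{eq:chain} states that $\GDoF\le4\,\GDoF_{\mathrm D}$.
The first gives $\GDoF_{\mathrm D}\le\GDoF_{\mathrm C}\le\GDoF$.
This completes the proof of Theorem~\ref{th:dec}.

\section{Conclusions}\label{sec:concl}
We have proved the GDoF characterizations of \cite{PJC19} from first principles, with a gap of $4$.
The channel uncertainty enters the converse only through Lemma~\ref{lem:entropy}, which compares each receiver with a common function of the input instead of with another receiver.
We do not claim that $4$ is the best constant: for the shared link, the more involved converse of \cite{YMA19} gives about $2$.
It would be interesting to know whether kernels like \eqref{eq:Phi} can also simplify the AIS bounds for asymmetric networks and multi-antenna receivers.

\appendices
\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}
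Fix a user $i$ and drop its index.
Write \eqref{eq:channel} as $Y(t)=g(t)X(t)+Z(t)$, where the row vector $g(t)$ includes the factors $\sqrt P$ and $\sqrt{P^\alpha}$.
We use two properties of the channel.
\begin{enumerate}
\item[(i)] $\|g(t)\|^2\le K\Delta^2P$.
\item[(ii)] For fixed $w\in\mathbb C^K\setminus\{0\}$, and given $g(1),\dots,g(t-1)$, the variable $g(t)w$ has a density bounded by $Kf/(P^\delta\|w\|^2)$.
\end{enumerate}
For (ii), choose $j$ with $|w_j|^2\ge\|w\|^2/K$, and condition also on the other entries of $g(t)$.
Then $g(t)w$ is a constant plus $\lambda\tilde G_{ij}(t)$, where $|\lambda|^2\ge P^{\alpha-\beta}|w_j|^2$.
Its density is therefore at most $f/|\lambda|^2$.

\subsection{Range of $\Phi$}
Since $Q\le1$, we have $\Phi(V)\ge0$.
As $X'$ has the same law as $X$, we have $\sum_t\E\|D(t)\|^2\le4KT$.
Two applications of Jensen's inequality give
\[
\Phi(V)\le\sum_{t=1}^T\E\log\big(1+P^\delta\|D(t)\|^2\big)\le T\log(1+4KP^\delta),
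\]
which proves \eqref{eq:range}.

\subsection{Lower Bound on the Entropy}
By (ii) and $\int_{\mathbb C}e^{-|u|^2}du=\pi$, for all fixed $w\in\mathbb C^K$ and $z\in\mathbb C$,
\begin{equation}\label{eq:collide}
\E\Big[e^{-|g(t)w+z|^2}\,\Big|\,g(1),\dots,g(t-1)\Big]
\le\min\Big\{1,\frac{\pi Kf}{P^\delta\|w\|^2}\Big\}\le\frac{1+\pi Kf}{1+P^\delta\|w\|^2}.
\end{equation}
The density $p$ of $Y$ given $(V,\mathcal G)$ is a Gaussian mixture. Its value at $Y$ is
\[
p(Y)=\pi^{-T}\,\E'\prod_{t=1}^Te^{-|g(t)D(t)+Z(t)|^2}.
\]
Fix $X$, $V$, $X'$ and $Z$, all of which are independent of the fading, and apply \eqref{eq:collide} successively for $t=T,\dots,1$.
Averaging over $X'$ and $Z$ then gives $\E[p(Y)\mid X,V]\le(1+\pi Kf)^TQ$.
By Jensen's inequality,
\[
h(Y\mid V,\mathcal G)=-\E\log p(Y)\ge-\E\log\E[p(Y)\mid X,V]\ge\Phi(V)-T\log(1+\pi Kf).
\]

\subsection{Upper Bound on the Entropy}
Given $(V,\mathcal G)$, consider the function on $\mathbb C^T$ defined by
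\[
q(y)\triangleq\E'\prod_{t=1}^T\frac{e^{-|y(t)|^2/P}}{1+P^{\delta-1}|y(t)-g(t)X'(t)|^2}.
\]
For any $a\in\mathbb C$, splitting the plane at $|y-a|^2=P$ gives
\begin{align*}
\int_{\mathbb C}\frac{e^{-|y|^2/P}\,dy}{1+P^{\delta-1}|y-a|^2}
&\le\int_{|u|^2\le P}\frac{du}{1+P^{\delta-1}|u|^2}+P^{-\delta}\int_{\mathbb C}e^{-|y|^2/P}dy\\
&=\pi P^{1-\delta}\big(\ln(1+P^\delta)+1\big)\triangleq J .
\end{align*}
Hence $\int q\le J^T$, and Gibbs' inequality (nonnegativity of relative entropy) yields
\begin{equation}\label{eq:gibbs}
h(Y\mid V,\mathcal G)\le-\E\log q(Y)+T\log J .
\end{equation}
Now $Y(t)-g(t)X'(t)=g(t)D(t)+Z(t)$. By (i) and $P^{\delta-1}\le1$,
\[
1+P^{\delta-1}|g(t)D(t)+Z(t)|^2\le2K\Delta^2\big(1+P^\delta\|D(t)\|^2\big)e^{|Z(t)|^2}.
\]
It follows that
\[
q(Y)\ge(2K\Delta^2)^{-T}\,e^{-\|Y\|^2/P-\|Z\|^2}\,Q .
\]
We have $\E\|Z\|^2=T$, and $\E\|Y\|^2/P\le(K^2\Delta^2+1)T$ by (i).
Therefore $-\E\log q(Y)\le\Phi(V)+c'T$, with $c'$ depending only on $K$ and $\Delta$.
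Since $\log J\le(1-\delta)\log P+\log\log P+O(1)$, substituting into \eqref{eq:gibbs} completes the proof of \eqref{eq:sandwich}.

\section{Proof of Lemma~\ref{lem:phy}}\label{app:phy}
In this appendix, constants may depend on $K$, $\Delta$, $f$ and $\eta$, but not on $P$, $T$ or the channel realization.
Put $\theta\triangleq P^{(\alpha-1)/2}\le1$.
The vector of outputs in one channel use is $\sqrt P\,AX+Z$, where $A$ has entries $G_{ii}$ on the diagonal and $\theta G_{ij}$ off it.
Define $\hat A$ and $\tilde A$ in the same way, so that $A=\hat A+P^{-\beta/2}\tilde A$.

\subsection{Precoding}
We first discard the nearly singular estimates. In this paragraph only, the estimates are treated as random.
Choose $\rho>0$ with $K\pi f\rho^2\le\eta/4$, and call a channel use \emph{good} if $|\det\hat A|\ge\rho^K$.
Let $m_0=1,m_1,\dots,m_K$ be the leading principal minors of $\hat A$.
Then $m_k$ is an affine function of $\hat G_{kk}$ with slope $m_{k-1}$.
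Given the other estimates up to that time, the event $|m_k|<\rho|m_{k-1}|$ confines $\hat G_{kk}$ to a disc of radius $\rho$, and so has probability at most $\pi f\rho^2$.
By the union bound, each channel use is good with probability at least $1-\eta/4$ given the past estimates.
By the strong law for bounded martingale differences, almost surely, for all large $T$ there are at least $n\triangleq\lceil(1-\eta/2)T\rceil$ good channel uses among the first $T$.
We transmit in $n$ of them.

For the common signal, take $v=(1,\dots,1)^{\mathsf T}$ if $\alpha<1$, and $v=(1,0,\dots,0)^{\mathsf T}$ if $\alpha=1$.
For the private signals, take $B=I$ if $\beta=0$, and the adjugate $B=\operatorname{adj}\hat A$ if $\beta>0$.
Then, for large $P$,
\begin{equation}\label{eq:gains}
|(Av)_i|=\Theta(1),\qquad|(AB)_{ii}|=\Theta(1),\qquad(AB)_{ij}=O\big(P^{(\delta-1)/2}\big)\quad(j\ne i).
\end{equation}
The claim about $Av$, and those about $AB$ when $\beta=0$, follow directly from the bounded magnitudes.
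When $\beta>0$, we have $AB=(\det\hat A)I+P^{-\beta/2}\tilde AB$, which gives the claim about the diagonal.
Every monomial in an off-diagonal entry of $B$ contains an off-diagonal entry of $\hat A$.
Hence the off-diagonal entries of $B$, and so those of $\tilde AB$, are $O(\theta)$.
Finally, $P^{-\beta/2}\theta=P^{(\delta-1)/2}$.

Given symbols $S_0,S_1,\dots,S_K$ in the unit disc, we send
\[
X=c_0\big(vS_0+P^{-\delta/2}B\,(S_1,\dots,S_K)^{\mathsf T}\big),
\]
where the constant $c_0>0$ is small enough that $|X_j|\le1$ for all $j$. By \eqref{eq:gains},
\begin{equation}\label{eq:rx}
Y_i=c_0P^{1/2}(Av)_iS_0+c_0P^{(1-\delta)/2}(AB)_{ii}S_i+O(1)+Z_i .
\end{equation}

\subsection{Coding and Decoding}
For $a\in[0,1]$ and a large constant $L$, let $\mathcal C_a$ be a maximal subset of the unit polydisc in $\mathbb C^n$ with pairwise distances at least $L\sqrt{nP^{-a}}$.
The balls of this radius around its points cover the polydisc, whose volume is $\pi^n$.
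Each ball has volume $(\pi L^2nP^{-a})^n/n!\le(\pi eL^2P^{-a})^n$.
Hence $|\mathcal C_a|\ge(P^a/(eL^2))^n$.
For large $P$, this gives $\log|\mathcal C_a|\ge(1-\eta)Ta\log P$ if $a>0$, and the same inequality is trivial if $a=0$.

Encode the common message in $S_0$ using $\mathcal C_\delta$, and the private message of user $i$ in $S_i$ using $\mathcal C_{1-\delta}$.
Suppose that the noise at user $i$ has energy at most $2n$ over the $n$ channel uses.
This event does not involve the messages or the fading, and its probability tends to one.
After dividing each symbol in \eqref{eq:rx} by the coefficient of $S_0$, the user sees the common codeword with a perturbation of norm $O(\sqrt{nP^{-\delta}})$.
For $L$ large enough, nearest-neighbour decoding recovers it.
After subtracting the common signal and dividing by the coefficient of $S_i$, the user sees its private codeword with a perturbation of norm $O(\sqrt{nP^{-(1-\delta)}})$, and recovers it in the same way.

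\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}
The function $\varphi(x)\triangleq x/(\delta+(1-\delta)x)$ is concave for $x>0$.
Let $m$ be binomial with parameters $(K-1,\mu)$.
By \eqref{eq:TD} and Jensen's inequality, as in \cite[Lem.~3]{PJC19},
\begin{equation}\label{eq:jensen}
\GNDT_{\mathrm D}=(1-\mu)\,\E\,\varphi\Big(\frac{K}{1+m}\Big)\le\frac{(1-\mu)r}{\delta+(1-\delta)r},\qquad
r\triangleq\E\frac{K}{1+m}.
\end{equation}
Clearly $1\le r\le K$.
The identity $\frac{K}{1+m}\binom{K-1}{m}=\binom{K}{m+1}$ gives $\mu r=1-(1-\mu)^K\le1$.

Take $s\triangleq\lfloor(r+1)/2\rfloor$, so that $1\le s\le r$ and $|r-2s|\le1$.
Since $s\le r$, replacing $r$ by $s$ in the denominator of \eqref{eq:jensen} can only increase the bound.
It remains to show that
\begin{equation}\label{eq:affine}
r(1-x)\le4s(1-sx)
\end{equation}
holds at $x=\mu\in[0,1/r]$.
Both sides are affine in $x$, so it suffices to check the endpoints of this interval.
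At $x=0$, we have $r\le2s+1\le4s$.
At $x=1/r$, multiplying by $r$ turns \eqref{eq:affine} into $r^2-r\le4s(r-s)$.
This is equivalent to $(r-2s)^2\le r$, which holds because $|r-2s|\le1\le r$.

\begin{thebibliography}{99}
\bibitem{MN14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{MN15}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.

\bibitem{WLG16}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2016, arXiv:1601.05690.

\bibitem{GR17}
H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{YMA19}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019, arXiv:1702.04563.

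\bibitem{JLEC20}
H.~Joudeh, E.~Lampiris, P.~Elia, and G.~Caire, ``Fundamental limits of wireless caching under mixed cacheable and uncacheable traffic,'' arXiv:2002.07691, 2020.

\bibitem{LSW05}
A.~Lapidoth, S.~Shamai, and M.~Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' in \emph{Proc. Allerton Conf.}, 2005, arXiv:cs/0605079.

\bibitem{DJ16}
A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016, arXiv:1403.1541.

\bibitem{ZEE15}
J.~Zhang, F.~Engelmann, and P.~Elia, ``Coded caching for reducing CSIT-feedback in wireless communications,'' in \emph{Proc. Allerton Conf.}, 2015.

\bibitem{LZE17}
E.~Lampiris, J.~Zhang, and P.~Elia, ``Cache-aided cooperation with no CSIT,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

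\bibitem{PJC19}
E.~Piovano, H.~Joudeh, and B.~Clerckx, ``Generalized degrees of freedom of the symmetric cache-aided MISO broadcast channel with partial CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, 2019, arXiv:1712.05244.

\bibitem{DYJ18}
A.~Gholami Davoodi, B.~Yuan, and S.~A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203, 2016.

\bibitem{JC19}
H.~Joudeh and B.~Clerckx, ``On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective,'' arXiv:1905.01283, 2019.

\bibitem{Kau68}
R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, pp.~153--155, 1968.

\bibitem{HK97}
B.~R. Hunt and V.~Yu. Kaloshin, ``How projections affect the dimension spectrum of fractal measures,'' \emph{Nonlinearity}, vol.~10, pp.~1031--1046, 1997.

\bibitem{HBDH08}
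M.~F. Huber, T.~Bailey, H.~Durrant-Whyte, and U.~D. Hanebeck, ``On entropy approximation for Gaussian mixture random vectors,'' in \emph{Proc. IEEE Int. Conf. Multisensor Fusion and Integration for Intelligent Systems}, 2008.

\bibitem{YKGY13}
S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.
\end{thebibliography}
\end{document}
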